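\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tb}{\bar\theta}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pf}{\noindent{\bf Proof.}\quad}
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Existence theorems for supersymmetric spindles with a charged hyperscalar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all supersymmetric $AdS_3$ and magnetic $AdS_2$ spindle solutions, within the standard ansatz, of five- and four-dimensional STU gauged supergravity coupled to a charged hyperscalar. These models contain the Leigh--Strassler and the mass-deformed ABJM vacuum, respectively. We prove that a solution with nonzero hyperscalar exists if and only if the STU spindle with the same fluxes has a relevant hyperscalar mode, as Arav, Gauntlett, Park, Roberts and Rosen proposed on numerical grounds, and we turn this criterion into an explicit inequality for the fluxes. The solution is unique. We also prove that the twist class is obstructed, and that the central charge or horizon entropy is strictly smaller than that of the STU spindle. The proofs rest on a reduction of the BPS equations to a finite-dimensional saddle point problem and a concave variational problem with inequality constraints.
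\end{abstract}

\section{Introduction}

Supergravity solutions describing branes wrapped on Riemann surfaces were introduced by Maldacena and N\'u\~nez \cite{MN}. Twenty years later it was found that the surface can be replaced by a spindle $\Sigma$, that is, a sphere with two orbifold points \cite{FGIMS1}. Solutions of the form $AdS_3\times\Sigma$ are dual to two-dimensional superconformal field theories, while those of the form $AdS_2\times\Sigma$ arise as near-horizon limits of accelerating black holes \cite{FGIMS2}. Supersymmetry on a spindle is realized in one of two ways, called the twist and the anti-twist \cite{FGS}. In the STU models, whose scalar fields are all neutral, the first-order (BPS) equations can be integrated in closed form, and both classes occur \cite{HHZ,BPS,FGS,Couzens}.

The situation changes when a charged scalar is present. The five-dimensional STU model coupled to a hyperscalar, which contains the vacuum dual to the Leigh--Strassler fixed point, was studied in \cite{AGRR1}. The four-dimensional model that contains the vacuum dual to mass-deformed ABJM theory was studied in \cite{Suh,HS,BGJLS}. In these works the hyperscalar does not vanish at the poles. The values of the neutral fields at the poles, and hence the central charge or entropy, follow from algebraic equations, provided that a solution exists. Apart from the solutions of minimal gauged supergravity, which have constant scalars, existence was checked by numerical integration in examples. For these boundary conditions the twist class was excluded in five dimensions in \cite{AGRR1}, and was conjectured to be obstructed in four dimensions in \cite{BGJLS}.

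More recently Arav, Gauntlett, Roberts and Rosen \cite{AGRR2}, and the same authors with Park \cite{AGPRR}, allowed the hyperscalar to have zeros at the poles, like the Higgs field of a vortex. They found that the algebraic equations and the evident positivity conditions are then not sufficient for existence. Their numerical work led them to the following statement, which they call the RG scenario: \emph{a hyperscalar solution exists precisely when there is an STU solution with the same magnetic fluxes that admits a relevant hyperscalar mode.} They also observed that all their solutions are in the anti-twist class, that the hyperscalar vanishes at no more than one pole, and that the central charge or entropy is smaller than that of the STU solution. For the entropy, they point out in \cite{AGPRR} that they know of no general argument for this inequality.

Here we prove all of these statements, in both dimensions and for all fluxes. We obtain in addition the uniqueness of the solution, a sharp pointwise bound on the hyperscalar, and an explicit form of the existence criterion. We do not construct the renormalization group flows that give the scenario its name.

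We first extend the coordinates of the explicit STU solutions \cite{FGS} to the charged case, which reduces the BPS system to one second-order equation. Its boundary data solve the algebraic equations of \cite{AGRR2,AGPRR}, and these express the extremization of an off-shell central charge or entropy \cite{HHZ,FM,BGJLS}. We identify the Lagrange multiplier in that extremization with a positive multiple of a mean value of $\sinh^2(\rho/2)$, where $\rho$ is the modulus of the hyperscalar. Its positivity is the missing condition. By determining the signature of a Hessian we show that this condition is equivalent to the existence of a relevant mode. We then solve the differential equation by extremizing a functional under inequality constraints and showing that the constraints are inactive, a strategy that is familiar from periodic Chern--Simons vortices \cite{CY,CHLS}.

Section 2 describes the models and contains the statements of the theorems. Section 3 carries out the reduction, and section 4 treats the algebraic problem. In section 5 we solve the boundary value problem and complete the proofs.

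\section{The models and main results}

We take the models and their BPS equations from \cite{AGRR2,AGPRR} and write them in a common notation. Let $m=3$ in space-time dimension $D=5$ and $m=4$ in dimension $D=4$, and put
\[
\nu=m-2,\qquad d=D-2=\frac m\nu,\qquad \zeta=(1,\dots,1,-1)\in\mathbb{R}^m .
\]
Sums and products without limits run over $I=1,\dots,m$. The fields are a metric, $m$ Abelian gauge fields $A^I$, positive scalars $X^I$ with $\prod X^I=1$, and the hyperscalar $\rho\,\re^{\mathrm{i}\vartheta}$. Up to a topological term that plays no role here, the Lagrangian is
\[
R-\frac12\sum(\partial\ln X^I)^2-\frac14\sum\frac{(F^I)^2}{(X^I)^2}-\frac12(\partial\rho)^2-\frac12\sinh^2\!\rho\,\Big(\partial\vartheta-\frac1\nu\,\zeta\cdot A\Big)^2-\mathcal{V}.
\]
The potential $\mathcal V$ is derived from the superpotential $W/\nu$, where
\[
W=\sum(1+\zeta_I\sigma)X^I,\qquad \sigma=\sinh^2\frac\rho2 .
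\]

The spindle ansatz is
\begin{gather}
\ud s_D^2=\re^{2V}\ud s^2(AdS_d)+\nu^2(\ud s^2+h^2\ud z^2),\qquad h=k\,\re^V\sin\xi, \label{ans1}\\
A^I=\nu k\,\Delta_I\,\ud z,\qquad \Delta_I=\re^VX^I\cos\xi,\qquad \vartheta=\bar\vartheta z. \label{ans2}
\end{gather}
Here $z$ has period $2\pi$, $k>0$ and $\bar\vartheta$ are constants, and $V,X^I,\xi,\rho$ depend only on $s\in[s_-,s_+]$, with $\rho\ge0$ and $0<\xi<\pi$ in the interior. With a dot for $\ud/\ud s$, the BPS equations are
\begin{equation}\label{bps}
\begin{aligned}
\dot\xi&=W\cos\xi-2\re^{-V}, &\qquad \dot V&=\frac Wd\sin\xi,\\
\frac{\dot X^I}{X^I}&=-2\Big((1+\zeta_I\sigma)X^I-\frac Wm\Big)\sin\xi, &\qquad \dot\rho&=-\frac{\zeta\cdot X}{\sin\xi}\,\sinh\rho .
\end{aligned}
\end{equation}
These are the equations of section 2.2 of \cite{AGRR2} and of \cite{AGPRR} in the gauge $f=\nu$, after the substitution $(\xi,k)\to(-\xi,-\nu k)$. For $D=4$ our index $m$ is the index $0$ of \cite{AGPRR}. We have used the discrete symmetries of the equations to set the sign $\kappa$ of those papers equal to $1$ and to fix the orientation of $s$. The two remaining BPS constraints only determine $\bar\vartheta$ and the azimuthal charge of the Killing spinor.

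By a \emph{spindle} we mean a solution of \eqref{bps} that is continuous on $[s_-,s_+]$ and satisfies
\begin{equation}\label{cone}
h(s_\pm)=0,\qquad \dot h(s_\pm)=\mp\frac1{n_\pm},
\end{equation}
so that the cone angles at the poles are $2\pi/n_\pm$. It is in the twist class if $\cos\xi(s_-)=\cos\xi(s_+)$ and in the anti-twist class otherwise. Writing $\Delta_I^\pm=\Delta_I(s_\pm)$, we define the fluxes $p_I$ by
\begin{equation}\label{flux}
\frac{p_I}{n_-n_+}=\frac1{2\pi\nu}\int_\Sigma F^I=k(\Delta_I^+-\Delta_I^-).
\end{equation}
An \emph{STU spindle} is one with $\rho\equiv0$. A \emph{hyperscalar spindle} is one with $\rho>0$ in $(s_-,s_+)$ and
\begin{equation}\label{orders}
\rho\sim C_\pm|s-s_\pm|^{r_\pm}\quad\text{as } s\to s_\pm,
\end{equation}
for constants $C_\pm>0$ and integers $r_\pm\ge0$. We call $(n_\pm,p,r_\pm)$ its data. A smooth uplift to ten or eleven dimensions requires $n_\pm$ and $p_I$ to be integers subject to the arithmetic conditions of \cite{AGRR2,AGPRR}. These conditions do not enter the analysis, and we allow real $n_\pm>0$ and $p_I$.

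BPS fluctuations of the hyperscalar about an STU spindle are studied in section 5 of \cite{AGRR2} and section 4 of \cite{AGPRR}. Let $\varrho$ be the radial Poincar\'e coordinate of $AdS_d$, with the boundary at $\varrho=0$. For a fluctuation $\rho=\varrho^{\,\delta}\rho_0(s)$ the linearized hyperino condition fixes $\bar\vartheta$ and, in our conventions, requires
\begin{equation}\label{mode}
\dot\rho_0=-\frac{\zeta\cdot X-\nu\delta\,\re^{-V}\cos\xi}{\sin\xi}\,\rho_0 .
\end{equation}
A positive solution with the behavior \eqref{orders} is a \emph{mode of orders $r_\pm$}. It is \emph{relevant} if it decays towards the boundary, that is, if $\delta>0$.

Finally, set
\begin{equation}\label{S}
S=2\int_{s_-}^{s_+}\re^{(d-2)V}h\,\ud s .
\end{equation}
For $D=5$ the central charge of the dual theory is $3N^2S$, where $N$ is the number of D3-branes. For $D=4$ the Bekenstein--Hawking entropy is $\pi S/G_4$.

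We can now state our results.

\begin{theorem}\label{th1}
Every hyperscalar spindle is in the anti-twist class, and its data satisfy
\begin{equation}\label{nec}
p_I>0\ \ (I=1,\dots,m),\qquad \sum p_I=n_+-n_-,\qquad r_-=0,\qquad \zeta\cdot p=r_+n_- .
\end{equation}
Moreover $\sinh^2(\rho/2)\le\nu/m$ everywhere on $\Sigma$.
\end{theorem}

\begin{theorem}\label{th2}
Let $n_\pm>0$, $p\in\mathbb{R}^m$ and integers $r_\pm\ge0$ be given. The following statements are equivalent.
\begin{enumerate}
\item There is a hyperscalar spindle with data $(n_\pm,p,r_\pm)$.
\item There is an STU spindle with the given $n_\pm$ and $p$ which has a relevant mode of orders $r_\pm$.
\item The conditions \eqref{nec} hold, together with
\begin{equation}\label{crit3}
p_3^2>p_1^2+p_2^2+r_+n_-^2
\end{equation}
if $D=5$, and
\begin{equation}\label{crit4}
\sqrt{\Big(\frac{n_+-n_-}{M}-\ell_1\ell_2\ell_3\Big)^2+\prod_{i=1}^3(1-\ell_i^2)}\;>\;1-\sum_{i<j}\ell_i\ell_j+\frac{2r_+n_-}{M}
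\end{equation}
if $D=4$. Here $M=n_++n_-$ and $\ell_i=(2p_i-\zeta\cdot p)/M$ for $i=1,2,3$.
\end{enumerate}
When they hold, the hyperscalar spindle is unique up to a translation of $s$. It is real-analytic, and at each pole $V$, $X^I$, $\Delta_I$, $h/|s-s_\pm|$ and $\rho/|s-s_\pm|^{r_\pm}$ extend to even analytic functions of $s-s_\pm$. If $r_+=0$, the inequalities \eqref{crit3} and \eqref{crit4} follow from \eqref{nec}.
\end{theorem}

\begin{theorem}\label{th3}
For every hyperscalar spindle, $S$ is strictly smaller than for the STU spindle with the same $n_\pm$ and $p$.
\end{theorem}

The constant $\nu/m$ is the value of $\sinh^2(\rho/2)$ in the Leigh--Strassler or mass-deformed ABJM vacuum. It is attained by the spindles of minimal gauged supergravity built on these vacua. Note also that \eqref{nec} gives $2p_m=n_+-(1+r_+)n_-$. For $D=4$ a smooth uplift requires $n_\pm$ to be odd \cite{AGPRR}, so $r_+$ is then even, as was found numerically there.

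\section{Reduction to a scalar problem}

In this section we rewrite \eqref{bps} as one second-order equation, exclude the twist class, and derive the algebraic equations for the boundary data.

\subsection{The scalar equation}

Define
\begin{equation}\label{var}
H_I=\frac{\re^{2V/\nu}}{X^I},\qquad y=\re^{dV}\cos\xi,\qquad H=\prod H_I=\re^{2dV},\qquad P=H-y^2=H\sin^2\xi .
\end{equation}
Since $d-1=2/\nu$, we have $\Delta_I=y/H_I$, and the equations for $\xi$, $V$ and $X^I$ are equivalent to
\begin{equation}\label{ydot}
\dot y=2\re^{2V/\nu}\sin\xi,\qquad \dot H_I=(1+\zeta_I\sigma)\,\dot y .
\end{equation}
Thus $y\in[y_-,y_+]$ can be used as a coordinate, and $S=k(y_+-y_-)$. Write a prime for $\ud/\ud y$ and put
\[
u(y)=\int_{y_-}^y\sigma\,\ud y,\qquad U=u(y_+).
\]
Then there are constants $q_I$ such that
\begin{equation}\label{HI}
H_I=y+q_I+\zeta_Iu .
\end{equation}
From now on we regard $H_I$, $H$ and $P$ as polynomials in two variables $(y,u)$, and we set
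\[
\cD=\{(y,u):\ H_I>0\text{ for all }I,\ P>0\},\qquad g=\sum\frac{\zeta_I}{H_I}=\frac{P_u}{H}.
\]
Since $g_u=-\sum H_I^{-2}<0$, the function $\ln H$ is strictly concave in $u$. For $\rho>0$ let $\omega=\ln(1+1/\sigma)$. The equation for $\rho$ becomes $\sigma'=-\sigma(1+\sigma)P_u/P$, that is,
\begin{equation}\label{ode}
u'=\sigma=\frac1{\re^\omega-1},\qquad \omega'=\frac{P_u(y,u)}{P(y,u)} .
\end{equation}
Conversely, a solution of \eqref{ode} with $\omega>0$ and graph in $\cD$ gives a solution of \eqref{bps} through \eqref{var}--\eqref{HI}. So does $u\equiv0$, with $\rho\equiv0$, if its graph lies in $\cD$.

\subsection{Conditions at the poles}

The last equation in \eqref{bps} can be written as
\[
\frac{\ud}{\ud s}\ln\tanh\frac\rho2=-\frac{k\,\re^V\zeta\cdot X}{h}.
\]
Comparing it with \eqref{cone} and \eqref{orders}, we find $k\re^V\zeta\cdot X=\pm r_\pm/n_\pm$ at $s_\pm$. In particular $\sigma\,\zeta\cdot X=0$ at both poles, and there $\dot h=k(\re^V\sum X^I-2\cos\xi)$. As $\dot h(s_+)<0$, we must have $\cos\xi(s_+)=1$. With $\epsilon=\cos\xi(s_-)$ we obtain
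\begin{alignat}{2}
\epsilon k\Big(\sum\Delta_I^--2\Big)&=\frac1{n_-},&\qquad k\Big(2-\sum\Delta_I^+\Big)&=\frac1{n_+},\label{bc1}\\
\epsilon k\,\zeta\cdot\Delta^-&=-\frac{r_-}{n_-},&\qquad k\,\zeta\cdot\Delta^+&=\frac{r_+}{n_+}.\label{bc2}
\end{alignat}
The relations \eqref{bc1} also hold for an STU spindle. In that case \eqref{mode} reads $(\ln\rho_0^2)'=-(P_u-\nu\delta y)/P$, and the right-hand side is a rational function with at most simple poles at $y_\pm$. Hence $\delta$ belongs to a mode of orders $r_\pm$ if and only if
\begin{equation}\label{bc3}
\epsilon k(\zeta\cdot\Delta^--\nu\delta)=-\frac{r_-}{n_-},\qquad k(\zeta\cdot\Delta^+-\nu\delta)=\frac{r_+}{n_+}.
\end{equation}

The second assertion of the next lemma appears for $D=5$ in \cite{AGRR2}.

\begin{lemma}\label{twist}
There is no hyperscalar spindle in the twist class. No STU spindle in the twist class has a relevant mode.
\end{lemma}

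\pf Suppose $\epsilon=1$, so that $y>0$ throughout. Note that $\zeta\cdot\Delta=\sum\Delta_I-2\Delta_m$. In either case we would have $\zeta\cdot\Delta^+\ge0$ and $\sum\Delta_I^+<2$. This gives $\Delta_m^+<1$, that is, $H_m-y>0$ at $y_+$. Since $(H_m-y)'=-\sigma\le0$, the same holds at $y_-$, so $\Delta_m^-<1$. Now $\sum\Delta_I^->2$ yields $\zeta\cdot\Delta^->0$, which contradicts \eqref{bc2}.

For an STU spindle we have just seen that $q_m=H_m-y>0$, so $\Delta_m=y/(y+q_m)$ is increasing. Together with \eqref{bc1} this gives $\zeta\cdot\Delta^+<\zeta\cdot\Delta^-$, which contradicts \eqref{bc3}. \epf

\begin{lemma}\label{bound}
Every hyperscalar spindle satisfies $\sigma\le\nu/m$.
\end{lemma}

\pf Let $\sigma$ attain its maximum at $y_0\in[y_-,y_+]$ and suppose that $\sigma(y_0)>\nu/m$. Then $g=0$ at $y_0$, by \eqref{ode} at an interior point and because $\sigma\,\zeta\cdot X=0$ at a pole. Thus $H_m^{-1}=\sum_{I<m}H_I^{-1}$ there, and the Cauchy--Schwarz inequality gives, at $y_0$,
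\[
\frac{\ud}{\ud y}\,g(y,u(y))=\frac{1-\sigma}{H_m^2}-(1+\sigma)\sum_{I<m}\frac1{H_I^2}\le\Big(1-\sigma-\frac{1+\sigma}{m-1}\Big)\frac1{H_m^2}<0 .
\]
Since $\sigma'$ has the sign of $-g$, the point $y_0$ is a strict local minimum of $\sigma$ on $[y_-,y_+]$, a contradiction. \epf

We may now assume $\epsilon=-1$, so that $y_-<0<y_+$. Put
\[
K=n_-n_+k,\quad a=-K\Delta^-,\quad c=K\Delta^+,\quad L=y_+-y_-,\quad \theta=\frac{y_+}L,\quad \tb=1-\theta,\quad \mu=\frac UL .
\]
Thus $\mu$ is the mean value of $\sigma$ with respect to $y$. All $a_I$ and $c_I$ are positive, and \eqref{flux} and \eqref{bc1} become
\begin{equation}\label{lin}
a+c=p,\qquad 2K-\sum c_I=n_-,\qquad 2K+\sum a_I=n_+ .
\end{equation}
In particular
\begin{equation}\label{pos}
p_I>0\ \ (I=1,\dots,m),\qquad \sum p_I=n_+-n_- .
\end{equation}
For a hyperscalar spindle, \eqref{bc2} becomes
\begin{equation}\label{bc4}
\zeta\cdot a=-r_-n_+,\qquad \zeta\cdot c=r_+n_- .
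\end{equation}
From $\Delta_I=y/H_I$ and the vanishing of $P$ at the poles we get
\begin{gather}
H_I(y_-,0)=\frac{LK\tb}{a_I},\qquad H_I(y_+,U)=\frac{LK\theta}{c_I},\label{Hpole}\\
(\tb L)^\nu=\prod\frac{a_I}K,\qquad (\theta L)^\nu=\prod\frac{c_I}K.\label{L}
\end{gather}
In view of \eqref{HI}, these imply
\begin{equation}\label{alg}
\frac\theta{c_I}-\frac\tb{a_I}=\frac{1+\mu\zeta_I}K\quad(I=1,\dots,m),\qquad \prod\frac{c_I}{a_I}=\Big(\frac\theta\tb\Big)^\nu .
\end{equation}
Eliminating $\mu$ from \eqref{alg} gives the matching of conserved charges used in \cite{AGRR1,AGRR2,AGPRR}.

Fix $n_\pm$ and $p$ satisfying \eqref{pos}. A \emph{pole triple} is a solution $(\theta,c,\mu)$ of \eqref{alg} with $0<\theta<1$ and $0<c_I<p_I$, where $a$ and $K$ are defined by \eqref{lin}. It is \emph{admissible} if
\begin{equation}\label{adm}
\mu\ge0,\qquad \zeta\cdot a\le0\le\zeta\cdot c .
\end{equation}
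A pole triple determines $k$, then $L$ by \eqref{L}, then $y_+=\theta L$, $y_-=-\tb L$ and $U=\mu L$, and finally the $q_I$ by \eqref{Hpole}. The equations \eqref{alg} ensure that these definitions are consistent. The resulting polynomial $P$ satisfies
\begin{equation}\label{Ppole}
\begin{aligned}
&P=0,&\quad &KP_y=n_+|y_-|,&\quad &KP_u=|y_-|\,\zeta\cdot a&\quad&\text{at }(y_-,0),\\
&P=0,&\quad &KP_y=-n_-y_+,&\quad &KP_u=y_+\,\zeta\cdot c&\quad&\text{at }(y_+,U).
\end{aligned}
\end{equation}

\begin{lemma}\label{path}
Suppose that a pole triple is admissible or has $\mu=0$. Then the segments $(y_-,0]\times\{0\}$ and $[0,y_+)\times\{U\}$ lie in $\cD$.
\end{lemma}

\pf Along the first segment each $H_I$ increases from a positive value while $y^2$ decreases, so $P>0$.

On the second segment $H_I=y+\tilde q_I$ with $\tilde q_I=\theta L(K-c_I)/c_I$. If $I<m$ or $\mu=0$, then \eqref{alg} gives $c_I<\theta K$. If the triple is admissible, then $2c_m\le\sum c_I<2K$. Thus every $\tilde q_I$ is positive. Consequently $\sum y/(y+\tilde q_I)$ increases on $[0,y_+]$, and its final value is $\sum c_I/K<2$. It follows that $H/y^2$ decreases strictly on $(0,y_+]$ to the value $1$. Also $P(0,U)=\prod\tilde q_I>0$. \epf

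\subsection{STU spindles and their modes}

The STU solutions are known, and closed forms for their pole values are given in \cite{AGRR2,AGPRR}. We include a short derivation in the form that we need.

\begin{lemma}\label{stu}
Assume \eqref{pos}. There is exactly one pole triple $(\theta^0,c^0,0)$ with $\mu=0$, and exactly one STU spindle with the given $n_\pm$ and $p$. Let $b_0=\zeta\cdot c^0$ and let $K^0$ be the corresponding value of $K$. If $m=3$, then
\begin{equation}\label{b03}
Mb_0=\sum\zeta_Ip_I(n_+-p_I).
\end{equation}
If $m=4$, then
\begin{equation}\label{b04}
\begin{aligned}
4b_0&=2\,\zeta\cdot p+4K^0-M\Big(1-\sum_{i<j}\ell_i\ell_j\Big),\\
(4K^0)^2&=(n_+-n_--M\ell_1\ell_2\ell_3)^2+M^2\prod_{i=1}^3(1-\ell_i^2).
\end{aligned}
\end{equation}
In both cases $\zeta\cdot p=0$ implies $b_0>0$.
\end{lemma}

\pf Let $m=3$ and $\mu=0$. The last equation in \eqref{alg} says that $\theta=\prod c_I/(\prod c_I+\prod a_I)$. With $f_I=c_I/p_I$ the other equations become
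\[
f_1+f_2+f_3-1-f_I=\frac{p_I}{M'},\qquad M'=\frac{K\prod p_I}{\prod c_I+\prod a_I}.
\]
Hence $f_I=(N_+-p_I)/M'$, where $N_\pm$ are defined by $N_++N_-=M'$ and $N_+-N_-=\sum p_I$. Substituting this in the definition of $M'$ gives $KM'=N_+N_-+\sum_{I<J}p_Ip_J$, and then $2K-\sum c_I=N_-$. So $N_\pm=n_\pm$ and
\[
c_I^0=\frac{p_I(n_+-p_I)}M\in(0,p_I).
\]
The steps are reversible, and \eqref{b03} follows.

Let $m=4$ and $\mu=0$, and put $\gamma=K\sqrt{\theta\tb}$. The first equations in \eqref{alg} say that $(a_I+K\tb)(K\theta-c_I)=\gamma^2$. We may therefore write
\[
a_I=\gamma\re^{\eta_I}-K\tb,\qquad c_I=K\theta-\gamma\re^{-\eta_I}=\sqrt{\theta/\tb}\;\re^{-\eta_I}a_I .
\]
The last equation in \eqref{alg} becomes $\sum\eta_I=0$, and \eqref{lin} becomes
\[
p_I-K(\theta-\tb)=2\gamma\sinh\eta_I,\qquad 2\gamma\sum\cosh\eta_I=M .
\]
Write $\eta_4=\phi_1+\phi_2+\phi_3$ and $\eta_i=2\phi_i-\eta_4$ for $i=1,2,3$. By the addition formulas these equations are equivalent to
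\[
\tanh\phi_i=\ell_i,\qquad 8\gamma\prod_{i=1}^3\cosh\phi_i=M,\qquad 4K(\theta-\tb)=\sum p_I-M\ell_1\ell_2\ell_3 .
\]
Since $|\ell_i|<1$, they determine $\phi_i$, $\gamma$ and $K(\theta-\tb)$. These in turn determine $K$ and $\theta\in(0,1)$, because $K^2=K^2(\theta-\tb)^2+4\gamma^2$. The resulting $a_I$ and $c_I$ have the same sign and add up to $p_I$, so they are positive. Finally, $2c_I=p_I+K-2\gamma\cosh\eta_I$ and $8\gamma\cosh\eta_4=M(1+\sum_{i<j}\ell_i\ell_j)$ give \eqref{b04}.

By Lemma \ref{path} and \eqref{Ppole}, the function $u\equiv0$ defines an STU spindle with the given $n_\pm$ and $p$. There is no other, since in the twist class \eqref{bc1} would give $\sum p_I<0$.

For the last assertion, \eqref{alg} with $\mu=0$ reads $\theta/f_I-\tb/(1-f_I)=p_I/K$, so $f_I=c_I/p_I$ is a strictly decreasing function of $p_I$. If $\zeta\cdot p=0$, then $p_m>p_I$ for $I<m$, and $b_0=\sum_{I<m}p_I(f_I-f_m)>0$. \epf

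By \eqref{bc3}, this STU spindle has a mode of orders $r_\pm$ if and only if
\begin{equation}\label{pB}
\zeta\cdot p=r_+n_--r_-n_+,
\end{equation}
and its exponent is then given by
\begin{equation}\label{delta}
K^0\nu\delta=b_0-r_+n_-=-\zeta\cdot a^0-r_-n_+,\qquad a^0=p-c^0 .
\end{equation}

\section{The algebraic problem}

Throughout this section $n_\pm$ and $p$ are fixed and satisfy \eqref{pos}. We write $b=\zeta\cdot c$ and $b_*=\max\{0,\zeta\cdot p\}$, so that a pole triple is admissible exactly when $\mu\ge0$ and $b\ge b_*$. Our aim is the following result.

\begin{proposition}\label{prop1}
Let $b\ge b_*$. A pole triple with $\zeta\cdot c=b$ and $\mu>0$ exists if and only if $b<b_0$. It is unique, and its value of $KL$ is strictly smaller than that of $(\theta^0,c^0,0)$.
\end{proposition}

\subsection{A priori estimates}

For a pole triple put
\[
\alpha_I=\frac{a_I}{K\tb},\quad \beta_I=\frac{c_I}{K\theta},\quad t_I=\frac{\beta_I}{\alpha_I},\quad w_I=1+\mu\zeta_I,\quad \alpha=\sum_{I<m}\alpha_I,\quad \beta=\sum_{I<m}\beta_I .
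\]
Then \eqref{alg} and \eqref{lin} give
\begin{equation}\label{rel}
\frac1{\beta_I}-\frac1{\alpha_I}=w_I,\qquad 1-t_I=w_I\beta_I,\qquad \prod t_I=\Big(\frac\tb\theta\Big)^2,\qquad \beta+\beta_m<\frac2\theta .
\end{equation}

\begin{lemma}\label{est}
Every admissible triple satisfies
\begin{equation}\label{chain}
\beta_m\le\beta<\alpha\le\alpha_m,\qquad 0<t_I<1,\qquad \theta>\frac12,\qquad \mu\le\frac12,
\end{equation}
and
\begin{equation}\label{key}
\sum(1-t_I)^2<\frac2\theta .
\end{equation}
\end{lemma}

\pf For $I<m$ we have $w_I>0$, so $\beta_I<\alpha_I$. With \eqref{adm} this gives the first chain of inequalities. Hence all $t_I$ are less than $1$, and $\theta>1/2$ by \eqref{rel}. The numbers $\alpha_I$ and $\beta_I$, $I<m$, are similarly ordered, so Chebyshev's sum inequality yields
\[
1-\mu=\frac1{\beta_m}-\frac1{\alpha_m}\ge\frac1\beta-\frac1\alpha=\frac{1+\mu}{\alpha\beta}\sum_{I<m}\alpha_I\beta_I\ge\frac{1+\mu}{m-1}.
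\]
Thus $\mu\le\nu/m\le1/2$.

From \eqref{rel} we obtain the identity
\[
\sum(1-t_I)^2=\beta+\beta_m+\mu(\beta-\beta_m)-\sum t_I(1-t_I).
\]
To prove \eqref{key} it therefore suffices to show that
\begin{equation}\label{key2}
\mu(\beta-\beta_m)\le\sum t_I(1-t_I).
\end{equation}
Call an index $I<m$ small if $(1+\mu)t_I<\mu$. If $I<m$ is not small, then $t_I(1-t_I)\ge\mu\beta_I$. Also $\beta_m\ge\beta_I$ for every $I<m$, because $\alpha_m\ge\alpha_I$ and $w_m\le w_I$. This proves \eqref{key2} when at most one index is small.

Suppose that two indices, say $1$ and $2$, are small. For $I=1,2$ we then have
\[
1-t_I>\frac1{1+\mu}>\mu,\qquad \frac1{\alpha_I}=\frac{(1+\mu)t_I}{1-t_I}<\mu(1+\mu).
\]
Hence $1/\alpha_m\le1/(\alpha_1+\alpha_2)<\mu$, and so $1/\beta_m=1/\alpha_m+1-\mu<1$. Using \eqref{rel} again,
\[
\beta-\beta_m<\frac2\theta-2=\frac{2\tb}\theta\le2\sqrt{t_1t_2}\le t_1+t_2 .
\]
Since $\mu t_I\le t_I(1-t_I)$ for $I=1,2$, the inequality \eqref{key2} follows. \epf

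\begin{lemma}\label{cpt}
The set of admissible triples is compact.
\end{lemma}

\pf We have $0\le\mu\le1/2$, $\theta>1/2$ and $n_-<2K<n_+$. Suppose that $\tb\to0$ along a sequence of admissible triples. Since $2c_m\le\sum c_I=2K-n_-$, the quantity
\[
\frac\tb{a_m}=\frac\theta{c_m}-\frac{1-\mu}K\ge\frac{\theta}{K-n_-/2}-\frac1K
\]
is eventually bounded below by a positive constant. Thus $a_I\le a_m=O(\tb)$ for all $I$, and $c\to p$. Then $\prod(c_I/a_I)$ grows at least like $\tb^{-m}$, whereas \eqref{alg} requires it to be $O(\tb^{-(m-2)})$. So $\theta$ stays in a compact subset of $(0,1)$. As $\theta/c_I-\tb/a_I$ is bounded and $a_I+c_I=p_I$, both $a_I$ and $c_I$ stay away from zero. The conditions \eqref{alg} and \eqref{adm} pass to limits. \epf

\subsection{The signature of the Hessian}

With $a=p-c$ and $2K=n_-+\sum c_I$, consider the function
\[
\Phi(\theta,c)=\theta\sum\ln c_I+\tb\sum\ln a_I-2\ln K-\nu(\theta\ln\theta+\tb\ln\tb).
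\]
The system \eqref{alg} is exactly
\begin{equation}\label{lag}
\partial_\theta\Phi=0,\qquad \nabla_c\Phi=\lambda\zeta,\qquad \lambda=\frac\mu K .
\end{equation}
At a pole triple \eqref{L} gives
\begin{equation}\label{value}
\Phi=\nu\ln(KL).
\end{equation}
Introduce the quadratic form on $\mathbb{R}\times\mathbb{R}^m$
\begin{equation}\label{Q}
Q(\tau,v)=\frac{2\tau^2}{\theta\tb}+\frac12(w\cdot v)^2-\sum\left[\frac1\theta\Big(\frac{v_I}{\beta_I}-\tau\Big)^2+\frac1\tb\Big(\frac{v_I}{\alpha_I}-\tau\Big)^2\right].
\end{equation}
The second derivative of $\Phi$ in the direction $(\tau,Kv)$ is given by \eqref{Q} with $w\cdot v$ replaced by $\sum v_I$. It therefore equals $Q$ on the hyperplane $T=\{\zeta\cdot v=0\}$, and it equals $Q$ everywhere if $\mu=0$.

\begin{lemma}\label{sig}
At an admissible triple, $Q$ has one positive and $m$ negative eigenvalues, and $T$ contains a vector on which $Q$ is positive. Consequently $Q|_T$ is nondegenerate, and $Q$ is negative definite on the $Q$-orthogonal complement of $T$.
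\end{lemma}

\pf Take $\tau=1$, $v_I=\beta_I$ for $I<m$, and $v_m=\beta$. This vector lies in $T$, it has $w\cdot v=2\beta$, and
\[
\tb\,Q=\frac2\theta-\sum_{I<m}(1-t_I)^2-\Big(1-\frac\beta{\alpha_m}\Big)^2+\tb\left[2\beta^2-\frac1\theta\Big(\frac\beta{\beta_m}-1\Big)^2\right].
\]
By \eqref{chain},
\[
0<1-\frac\beta{\alpha_m}\le1-t_m,\qquad 0\le\frac\beta{\beta_m}-1<\frac\beta{\beta_m}-\frac\beta{\alpha_m}=(1-\mu)\beta\le\beta .
\]
Since $\theta>1/2$, the square bracket is positive, and \eqref{key} gives $Q>0$.

It remains to find a hyperplane on which $Q$ is negative definite. Completing the square in each $v_I$ gives
\[
Q=\frac{2-Z}{\theta\tb}\,\tau^2+\frac12(w\cdot v)^2-\sum E_I(v_I-\tau e_I)^2,
\]
where
\[
E_I=\frac1{\theta\beta_I^2}+\frac1{\tb\alpha_I^2},\qquad e_I=\frac1{E_I}\Big(\frac1{\theta\beta_I}+\frac1{\tb\alpha_I}\Big),\qquad Z=\sum\frac{w_I^2}{E_I}.
\]
If $Z<2$, then $Q$ is negative definite on $\{\tau=0\}$ by the Cauchy--Schwarz inequality. If $Z\ge2$, then $Q\le0$ on $\{w\cdot v=0\}$, and equality forces $v=\tau e$. All $w_I$ and $e_I$ are positive, so this forces $\tau=0$ and $v=0$. \epf

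\subsection{A continuation argument}

\noindent{\bf Proof of Proposition \ref{prop1}.}\quad
By Lemma \ref{sig}, the system consisting of \eqref{lag} and $\zeta\cdot c=b$ has an invertible linearization in $(\theta,c,\lambda)$ at every admissible triple. Near such a triple, therefore, the pole triples form a smooth curve parametrized by $b$.

Suppose that a triple with $\mu>0$ is given at some $b\ge b_*$, and follow the curve through it in the direction of increasing $b$. The triples remain admissible as long as $\mu>0$, so by Lemma \ref{cpt} the curve can be continued until $\mu$ vanishes. This must happen, since $\zeta\cdot c$ is bounded. By Lemma \ref{stu} the end point is $(\theta^0,c^0,0)$. Hence $b<b_0$. Two triples with $\mu>0$ and the same $b$ give two curves on $[b,b_0]$ that agree at $b_0$. The set where they agree is open and closed, so the triples coincide. Along the curve $\ud\Phi/\ud b=\lambda>0$ for $b<b_0$, and \eqref{value} gives the inequality for $KL$.

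Conversely, suppose that $b_*<b_0$. Then $(\theta^0,c^0,0)$ is admissible. Let $(\tau,Kv)$ be the derivative of $(\theta,c)$ with respect to $b$ along the curve through it. Differentiating \eqref{lag} at $b_0$, where the Hessian is $Q$, shows that $(\tau,v)$ is $Q$-orthogonal to $T$ and that $\ud\lambda/\ud b=Q(\tau,v)$. This number is negative by Lemma \ref{sig}. Thus $\mu>0$ for $b$ slightly less than $b_0$. By Lemma \ref{stu}, $\mu$ cannot vanish at any $b\ne b_0$. The triples therefore remain admissible while $b\ge b_*$, and by Lemma \ref{cpt} the curve continues, with $\mu>0$, down to $b=b_*$. \epf

\section{The boundary value problem}

We now show that positivity of $\mu$ is sufficient for existence.

\begin{proposition}\label{prop2}
Let a pole triple have $\mu>0$ and satisfy \eqref{bc4} with integers $r_\pm\ge0$. Then it is the pole triple of exactly one hyperscalar spindle. This spindle has data $(n_\pm,p,r_\pm)$ and the regularity stated in Theorem \ref{th2}.
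\end{proposition}

Fix such a triple and the associated $y_\pm$, $U>0$ and $P$. By \eqref{Ppole},
\begin{equation}\label{slope}
P_y>0,\ \ P_u=-r_-P_y\ \text{ at }(y_-,0),\qquad P_y<0,\ \ P_u=-r_+P_y\ \text{ at }(y_+,U).
\end{equation}
In this section $C$ denotes positive constants that may change from line to line.

\subsection{Constrained maximization procedure}

Let $F=\ln P$ on $\cD$ and $F=-\infty$ elsewhere. Then $F$ is upper semicontinuous. It is also concave in $u$, since the vertical slices of $\cD$ are intervals and
\begin{equation}\label{Fuu}
F_{uu}=\frac HP\Big(g_u-\frac{y^2g^2}P\Big)<0\quad\text{in }\cD .
\end{equation}
For $\sigma\ge0$ let
\[
\Lambda(\sigma)=(1+\sigma)\ln(1+\sigma)-\sigma\ln\sigma .
\]
This is the entropy density of monotone lattice paths, known from the large deviations of random partitions \cite{DVZ}. It is increasing and concave, and
\[
\Lambda'(\sigma)=\ln(1+1/\sigma),\qquad \sigma\Lambda'(\sigma)\le1,\qquad 0\le\Lambda(\sigma)\le2\sqrt\sigma .
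\]
The system \eqref{ode} is the Euler--Lagrange equation of
\[
J(u)=\int_{y_-}^{y_+}\big\{\Lambda(u')+F(y,u)\big\}\,\ud y .
\]
We maximize $J$ over
\[
\cA=\{u:(y_-,y_+)\to[0,U]\ \text{nondecreasing}\},
\]
where $u'$ is the derivative almost everywhere. Two degeneracies have to be excluded. A maximizer could touch $\partial\cD$, because a logarithmic singularity is integrable. It could also jump, because $\Lambda$ grows sublinearly.

For small $\eta>0$ define a comparison function $\tilde u\in\cA$ by
\[
\tilde u(y)=\eta(y-y_-)\ \ (y\le0),\qquad \tilde u(y)=U-\eta(y_+-y)\ \ (y>0).
\]
By Lemma \ref{path} and \eqref{slope} we can fix $\eta$ so that the graph of $\tilde u$, including both limits at $y=0$, lies in $\cD$, and $P(y,\tilde u)\ge C^{-1}(y-y_-)(y_+-y)$. In particular $J(\tilde u)$ is finite.

\begin{lemma}\label{max}
The functional $J$ attains a finite maximum on $\cA$.
\end{lemma}

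\pf Since $\int u'\,\ud y\le U$, the functional is bounded above. By Helly's theorem there is a maximizing sequence $u_j$ that converges pointwise to some $u\in\cA$. Fatou's lemma gives $\limsup\int F(y,u_j)\,\ud y\le\int F(y,u)\,\ud y$.

Extend all functions by $0$ to the left and by $U$ to the right, and let $D_\vep u(y)=(u(y+\vep)-u(y))/\vep$. Since $\Lambda$ is increasing and concave, Jensen's inequality gives
\[
\limsup_{j\to\infty}\int\Lambda(u_j')\,\ud y\le\lim_{j\to\infty}\int_{\mathbb R}\Lambda(D_\vep u_j)\,\ud y=\int_{\mathbb R}\Lambda(D_\vep u)\,\ud y .
\]
As $\vep\downarrow0$, the functions $\Lambda(D_\vep u)$ tend to $\Lambda(u')$ almost everywhere. They are supported in a fixed bounded interval and satisfy $\int\Lambda(D_\vep u)^2\,\ud y\le4U$, so they converge in $L^1$. Hence $u$ is a maximizer. \epf

Let $u$ denote a maximizer.

\begin{lemma}\label{interior}
We have $u'>0$ almost everywhere, and $(y_0,u(y_0\pm))\in\cD$ for every $y_0\in(y_-,y_+)$.
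\end{lemma}

\pf Consider $u+\vep(\tilde u-u)\in\cA$ for $0<\vep\le1$. By concavity, the difference quotient of each of the two terms in the integrand of $J$ increases as $\vep\downarrow0$. Each is bounded below by its value at $\vep=1$, which is integrable, and the sum of their integrals is at most $0$. Monotone convergence yields
\begin{equation}\label{L1}
\Lambda'(u')(\eta-u')\in L^1,\qquad F_u(y,u)(\tilde u-u)\in L^1 .
\end{equation}
Since $\Lambda'(0)=+\infty$, it follows that $u'>0$ almost everywhere.

The slice of $\cD$ over $y_0$ is a bounded interval $(\underline u,\overline u)$ that contains $\tilde u(y_0\pm)$. By the strict concavity of $\ln H$, its closure is the set where all $H_I\ge0$ and $P\ge0$. As $(y,u(y))\in\cD$ for almost every $y$, we have $u(y_0\pm)\in[\underline u,\overline u]$. If the lemma fails at $y_0$, then by monotonicity $u(y_0+)=\overline u$ or $u(y_0-)=\underline u$.

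Suppose that $u(y_0+)=\overline u$, so that $u\ge\overline u$ to the right of $y_0$. If $y_0\ne0$, then $H>0$ and $P_u<0$ at $(y_0,\overline u)$. For almost every $y>y_0$ close to $y_0$ we get
\[
0<P(y,u(y))\le P(y,\overline u)\le C(y-y_0).
\]
If $y_0=0$, then $H_m$ vanishes at $(0,\overline u)$ and the other $H_I$ do not. In this case $H_m(y,u(y))\le y$, so $F_u=gH/P\le g\le C-1/y$ for almost every small $y>0$. In both cases $|F_u(y,u(y))|\ge C^{-1}/(y-y_0)$ just to the right of $y_0$, while $|\tilde u-u|$ stays away from zero. This contradicts \eqref{L1}.

If $u(y_0-)=\underline u$ and $y_0\ne0$, the same argument applies to the left of $y_0$, where $u\le\underline u$ and $P_u>0$. If $u(0-)=\underline u$, then $H_I(0,\underline u)=0$ for some $I<m$. This gives $H_I(y,u(y))\le y<0$ for all $y<0$, which is impossible. \epf

\begin{lemma}\label{EL}
The maximizer is real-analytic in $(y_-,y_+)$ and solves \eqref{ode} with $\omega>0$. Moreover $u(y_-+)=0$ and $u(y_+-)=U$.
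\end{lemma}

\pf By Lemma \ref{interior}, the graph of $u$ over any compact subinterval is relatively compact in $\cD$. So $F_u(y,u(y))$ has a locally Lipschitz primitive $G$. If $\varphi$ has bounded variation and compact support, then
\begin{equation}\label{first}
\frac{\ud}{\ud\vep}\Big|_{\vep=0}\int F(y,u+\vep\varphi)\,\ud y=-\int G\,\ud\varphi .
\end{equation}

Let $\psi$ be bounded and compactly supported with $\int\psi u'\,\ud y=0$, and take $\ud\varphi=\psi u'\,\ud y$. Then $u+\vep\varphi\in\cA$ for small $|\vep|$. Since $\sigma\Lambda'(\sigma)$ is bounded, we may differentiate $J$ and obtain
\[
\int\big(\Lambda'(u')-G\big)\psi\,u'\,\ud y=0 .
\]
As $u'>0$ almost everywhere, $\Lambda'(u')$ agrees almost everywhere with a function $\omega=G+\text{const}$. Thus $\omega\ge0$ and $u'=1/(\re^\omega-1)$. If $\omega$ had a zero $y_0$, we would have $u'\ge C^{-1}/|y-y_0|$ nearby, contrary to $u'\in L^1$. So $\omega>0$.

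Next suppose that the singular part $\ud^su$ of the measure $\ud u$ has mass $\varkappa>0$ on a compact interval $E\subset(y_-,y_+)$ of positive length. Take $\ud\varphi=\mathbf 1_E\,(\varkappa|E|^{-1}\ud y-\ud^su)$. Then $u+\vep\varphi\in\cA$ for $0\le\vep\le1$. By \eqref{first}, the right derivative of $J(u+\vep\varphi)$ at $\vep=0$ is
\[
\frac\varkappa{|E|}\int_E\omega\,\ud y-\int\omega\,\ud\varphi=\int_E\omega\,\ud^su>0,
\]
a contradiction. Hence $u$ is locally absolutely continuous. It follows that $(u,\omega)$ is a classical solution of \eqref{ode}, and so it is analytic.

Finally, the point $(y_-,u(y_-+))$ lies in $\overline\cD$. The function $\ln H(y_-,\cdot)$ is strictly concave, and by \eqref{slope} its derivative at $0$ is nonpositive. Therefore no point $(y_-,u)$ with $u>0$ has both $P\ge0$ and all $H_I\ge0$. This gives $u(y_-+)=0$. In the same way $u(y_+-)=U$. \epf

\subsection{Behavior at the poles}

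\begin{lemma}\label{pole}
Near $y_\pm$ we have $\sigma=|y-y_\pm|^{r_\pm}\psi_\pm(y)$, where $\psi_\pm$ is analytic and positive at $y_\pm$.
\end{lemma}

\pf The substitution $(y,u)\to(-y,U-u)$ preserves the form of \eqref{ode} and the concavity of $\ln H$, and it interchanges the two conditions in \eqref{slope}. So it is enough to treat $y_-$. Write $x=y-y_-$, $r=r_-$ and $P_1=P_y(y_-,0)>0$, and let $x>0$ be small.

We first show that $\sigma$ has a finite limit. Recall that $u\ge0$, $u\to0$, $g(y_-,0)\le0$ and $g_u<0$. Hence $g(y,u(y))$ can be positive only if $r=0$ and $u\le Cx$. At such points $P\ge x/C$ and $P_u\le Cx$. It follows that $\omega'\le C$ for all small $x$. Thus $\omega$ has a limit $\omega_0\in[0,\infty]$ as $x\downarrow0$, and $\omega\le\omega_0+Cx$. The value $\omega_0=0$ would contradict $u'\in L^1$. So $\sigma$ has a finite limit, and $u=O(x)$.

If $r=0$, then $P=P_1x+O(x^2)$ and $P_u=O(x)$ along the solution. Thus $\omega'$ is bounded, $\omega_0$ is finite, and the limit of $\sigma$ is positive.

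If $r\ge1$, then $P_u\to-rP_1$ and $P\le Cx$, so $\omega_0=\infty$ and $u=o(x)$. This gives $x\omega'\to-r$, and hence $\sigma=O(x^{1/2})$ and $u=O(x^{3/2})$. Inserting the last estimate in \eqref{ode} yields $\omega'=-r/x+O(x^{-1/2})$.

In both cases, therefore, $\psi=\sigma/x^r$ extends continuously to $x=0$ with $\psi(0)>0$. We have $u=x^{r+1}\phi$, where
\[
\phi(x)=\int_0^1t^r\psi(tx)\,\ud t .
\]
By \eqref{slope} there are polynomials $f_1$ and $f_2$ such that
\[
P(y_-+x,x^{r+1}\phi)=x\big(P_1+xf_1(x,\phi)\big),\qquad P_u(y_-+x,x^{r+1}\phi)=-rP_1+xf_2(x,\phi).
\]
The equation $\sigma'=-\sigma(1+\sigma)P_u/P$ now becomes
\begin{equation}\label{psi}
\psi'=\psi\,\frac{rP_1x^{r-1}\psi-rf_1-(1+x^r\psi)f_2}{P_1+xf_1},
\end{equation}
where the first term of the numerator is absent if $r=0$. The right-hand side is a holomorphic function of $(x,\phi,\psi)$ near $(0,\phi(0),\psi(0))$, and the linear map $\psi\mapsto\phi$ does not increase the supremum norm. For small $\vep$, the integrated form of \eqref{psi} is therefore a contraction on a ball around the constant $\psi(0)$, both in $C[0,\vep]$ and in the space of bounded holomorphic functions on $\{|x|<2\vep\}$. By uniqueness the two fixed points agree on $[0,\vep]$. Hence $\psi$ is analytic at $0$. \epf

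\noindent{\bf Proof of Proposition \ref{prop2}.}\quad
By Lemma \ref{EL} the maximizer defines a solution of \eqref{bps}. By Lemma \ref{pole}, $u$ is analytic on $[y_-,y_+]$ and $\sigma P_u=0$ at both ends. So $P(y,u(y))$ has simple zeros at $y_\pm$, with derivative $P_y$.

By \eqref{ydot}, $|s-s_\pm|$ equals $|y-y_\pm|^{1/2}$ times a positive analytic function of $y$. Thus the range of $s$ is finite, and $y$ is an even analytic function of $s-s_\pm$. This gives \eqref{orders} and the stated regularity. At the poles $\dot h=kP_y/|y|$, so \eqref{cone} follows from \eqref{Ppole}. By \eqref{Hpole} the fluxes are $a+c=p$.

Let $(u_1,\omega_1)$ and $(u_2,\omega_2)$ come from two hyperscalar spindles with the given triple. They have the same $y_\pm$, $U$, $P$ and $r_\pm$. Then
\[
\big[(u_1-u_2)(\omega_1-\omega_2)\big]'=(\sigma_1-\sigma_2)(\omega_1-\omega_2)+(u_1-u_2)\big(F_u(y,u_1)-F_u(y,u_2)\big).
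\]
Both terms on the right are nonpositive, and by \eqref{Fuu} the second is negative wherever $u_1\ne u_2$. The bracket on the left tends to zero at both poles, because $u_1-u_2\to0$ and $\omega_1-\omega_2$ is bounded by \eqref{orders}. Hence $u_1=u_2$. \epf

\subsection{Proofs of the main results}

\noindent{\bf Proof of Theorem \ref{th2}.}\quad
Assume statement 1. By Lemma \ref{twist} the spindle is in the anti-twist class. So \eqref{pos} holds, and its pole triple has $\mu>0$ and satisfies \eqref{bc4}. This gives \eqref{pB} and $b=r_+n_-\ge b_*$. By Proposition \ref{prop1}, $r_+n_-<b_0$. The STU spindle of Lemma \ref{stu} therefore has a mode of orders $r_\pm$, and $\delta>0$ by \eqref{delta}. This is statement 2.

Assume statement 2. By Lemma \ref{twist} the STU spindle is in the anti-twist class, so \eqref{pos}, \eqref{pB} and \eqref{delta} hold. Hence $b_*\le r_+n_-<b_0$. Proposition \ref{prop1} provides a triple with $\mu>0$ that satisfies \eqref{bc4}, and Proposition \ref{prop2} provides the hyperscalar spindle. The two propositions also give uniqueness and regularity.

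Under statement 2, the relations \eqref{delta} and \eqref{lin} give
\[
r_-n_+<-\zeta\cdot a^0<a_m^0<n_+,
\]
so that $r_-=0$. Consequently statement 2 is equivalent to \eqref{nec} together with $b_0>r_+n_-=\zeta\cdot p$. By \eqref{b03} and \eqref{b04}, this inequality is \eqref{crit3} for $m=3$ and \eqref{crit4} for $m=4$. For $r_+=0$ it holds by the last assertion of Lemma \ref{stu}. \epf

\noindent{\bf Proof of Theorem \ref{th1}.}\quad
Combine Lemmas \ref{twist} and \ref{bound} with the implication from statement 1 to statement 3 of Theorem \ref{th2}. \epf

\noindent{\bf Proof of Theorem \ref{th3}.}\quad
For both spindles $S=kL=KL/(n_-n_+)$. The assertion is therefore the last part of Proposition \ref{prop1}. \epf

\begin{thebibliography}{99}

\bibitem{MN} J. Maldacena and C. N\'u\~nez, Supergravity description of field theories on curved manifolds and a no go theorem, {\em Int. J. Mod. Phys. A} {\bf 16} (2001) 822--855.

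\bibitem{FGIMS1} P. Ferrero, J. P. Gauntlett, J. M. P\'erez Ipi\~na, D. Martelli and J. Sparks, D3-branes wrapped on a spindle, {\em Phys. Rev. Lett.} {\bf 126} (2021) 111601.

\bibitem{FGIMS2} P. Ferrero, J. P. Gauntlett, J. M. P\'erez Ipi\~na, D. Martelli and J. Sparks, Accelerating black holes and spinning spindles, {\em Phys. Rev. D} {\bf 104} (2021) 046007.

\bibitem{FGS} P. Ferrero, J. P. Gauntlett and J. Sparks, Supersymmetric spindles, {\em JHEP} {\bf 01} (2022) 102, arXiv:2112.01543.

\bibitem{HHZ} S. M. Hosseini, K. Hristov and A. Zaffaroni, Rotating multi-charge spindles and their microstates, {\em JHEP} {\bf 07} (2021) 182.

\bibitem{BPS} A. Boido, J. M. P\'erez Ipi\~na and J. Sparks, Twisted D3-brane and M5-brane compactifications from multi-charge spindles, {\em JHEP} {\bf 07} (2021) 222.

\bibitem{Couzens} C. Couzens, A tale of (M)2 twists, arXiv:2112.04462.

\bibitem{AGRR1} I. Arav, J. P. Gauntlett, M. M. Roberts and C. Rosen, Leigh--Strassler compactified on a spindle, arXiv:2207.06427.

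\bibitem{Suh} M. Suh, Spindle black holes and mass-deformed ABJM, arXiv:2211.11782.

\bibitem{HS} K. Hristov and M. Suh, Spindle black holes in AdS$_4\times$SE$_7$, arXiv:2307.10378.

\bibitem{BGJLS} P. Benetti Genolini, J. P. Gauntlett, Y. Jiao, A. L\"uscher and J. Sparks, Localization and attraction, arXiv:2401.10977.

\bibitem{AGRR2} I. Arav, J. P. Gauntlett, M. M. Roberts and C. Rosen, Spindle solutions, hyperscalars and smooth uplifts, arXiv:2511.01964.

\bibitem{AGPRR} I. Arav, J. P. Gauntlett, J. Park, M. M. Roberts and C. Rosen, Spindle solutions with hyperscalars in $D=4$ gauged supergravity, arXiv:2605.04140.

\bibitem{FM} F. Faedo and D. Martelli, D4-branes wrapped on a spindle, arXiv:2111.13660.

\bibitem{CY} L. A. Caffarelli and Y. Yang, Vortex condensation in the Chern--Simons Higgs model: an existence theorem, {\em Comm. Math. Phys.} {\bf 168} (1995) 321--336.

\bibitem{CHLS} S. Chen, X. Han, G. Lozano and F. A. Schaposnik, Existence theorems for non-Abelian Chern--Simons--Higgs vortices with flavor, {\em J. Differential Equations} {\bf 259} (2015) 2458--2498.

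\bibitem{DVZ} A. Dembo, A. Vershik and O. Zeitouni, Large deviations for integer partitions, {\em Markov Process. Related Fields} {\bf 6} (2000) 147--179.

\end{thebibliography}

\end{document}
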